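\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{goal}{Goal and Main Results}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tp}[1]{\,{}^t{#1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HG}{\mathcal{H}^G_{\nu}}
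\newcommand{\HL}{\mathcal{H}^L_{\mu}}

\title[Bordered matrices and double flag varieties]
{Bordered matrices and real double flag varieties for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Nishiyama and {\O}rsted on the
double flag variety of the pair $(\Sp_{2n}(\R),\GL_n(\R))$.
Every Lagrangian subspace is obtained from a symmetric matrix of size $2n$,
in a way compatible with triangular congruence. The finiteness of Borel
orbits therefore follows from a single Gaussian elimination.
The boundedness of the two integral intertwiners between degenerate principal
series follows from Hadamard's inequality for a bordered determinant.
\end{abstract}

\maketitle

\section*{Introduction}

A double flag variety is the product of a flag variety of a reductive group
and a flag variety of a symmetric subgroup \cite{NO11}. Whether the subgroup
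has finitely many orbits on it is a basic question (see \cite{HNOO}, and
\cite{FN}, \cite{Mas} for recent work on Levi subgroups of $\GL_n$).
Nishiyama and {\O}rsted \cite{NO} proved finiteness for a real example
attached to the symplectic group, found the open orbits, and constructed
intertwining operators from the relative invariants. The purpose of this note
is to reprove these results, in their full generality, by direct arguments.

\bigskip

We begin with the setting. The group $G=\Sp_{2n}(\R)$ acts on
$V=\R^n\oplus\R^n$ and preserves the form
$\langle (x,\xi),(x',\xi')\rangle=\tp{\xi}x'-\tp{x}\xi'$.
The Siegel parabolic subgroup $P_S$ is the stabilizer of $\R^n\oplus 0$, and
$\Lambda=G/P_S$ is the variety of Lagrangian subspaces of $V$.
The Levi subgroup $L=\GL_n(\R)$ of $P_S$ acts by
\[
a\cdot(x,\xi)=(ax,\tp{a}^{-1}\xi).
\]
The subspaces $\lambda_z=\{(z\xi,\xi)\mid \xi\in\R^n\}$, $z\in\Sym_n(\R)$,
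form the usual dense open chart of $\Lambda$, and
$a\cdot\lambda_z=\lambda_{az\tp{a}}$.
For $0<d<n$, let $Q\subset L$ be the stabilizer of the span $U_0$ of the
first $d$ basis vectors, so that $\Xi_d=L/Q$ is the Grassmannian of
$d$-planes in $\R^n$. Finally, $B_m\subset\GL_m(\R)$ denotes the subgroup of
upper triangular matrices.

\begin{goal}
Four theorems are named as the main results of \cite{NO}, and we prove all of
them. (Theorem numbers for \cite{NO} refer to its arXiv version.)
\begin{enumerate}
\item The group $L$ has finitely many orbits on $\Lambda\times L/B_n$, and
its open orbits on $\Lambda\times\Xi_d$ are classified by two signatures
\cite[Theorems 2.7 and 4.3]{NO}. These are
Theorems~\ref{thm:finite} and~\ref{thm:open} below.
\item Complex powers of the relative invariants define bounded
$L$-intertwiners, in both directions, between degenerate principal series of
$G$ and of $L$ \cite[Theorems 7.1 and 7.2]{NO}. These are
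Theorems~\ref{thm:P} and~\ref{thm:Q} below.
\end{enumerate}
\end{goal}

Several proofs of the finiteness theorem are known. The one in \cite{NO}
computes the $L$-orbits and their stabilizers in each Bruhat cell. It then
uses the finiteness theorem for symmetric spaces, together with the theorem
of Matsuki and Kimelfeld that an open orbit on the flag variety of a minimal
parabolic subgroup forces finiteness. An observation of Kobayashi, recorded
in \cite{NO}, derives finiteness from the theory of visible actions.
Nishiyama and Tauchi \cite{NT} note that it also follows from the complex
classification \cite{HNOO} and the finiteness of Galois cohomology
\cite[III.4.4]{Se}. They go on to parametrize the orbits explicitly by signed
partial involutions, splitting the orbit set into pieces indexed by subsets
and signatures. Their work is the closest to ours. It gives exactly one
parameter for each orbit, which is more than \cite{NO} asserts and more than
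we prove.

Our proof takes up \S\S\ref{sec:sym}--\ref{sec:finite} and uses only linear
algebra. On the open chart, the problem concerns triangular congruence of
symmetric matrices. The point is that $n$ auxiliary variables put \emph{all}
of $\Lambda$ in this position at once. No decomposition into cells or
$L$-orbits is needed, and no stabilizer is computed.

Both ingredients are classical. The normal form in Lemma~\ref{lem:gauss}
appears in \cite{Sz} and \cite{VS}, and matrices of this kind are the
parameters in \cite{NT}. Describing a Lagrangian by a quadratic form with
auxiliary variables is the linear case of H\"ormander's phase functions
\cite{Ho}, and is an instance of symplectic reduction (see, e.g., \cite{Sa}).
What we add is the use of Lemma~\ref{lem:equiv} to join the two, which we
have not seen elsewhere.

The kernels, the operators and their formal equivariance are due to
\cite{NO}, where the norms are estimated in polar coordinates. We replace
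those estimates by one pointwise inequality, Lemma~\ref{lem:hadamard}. It is
an explicit case of the familiar fact that kernels built from matrix
coefficients are bounded in the compact picture (compare \cite{MOO}).

\section{Elementary properties of symmetric matrices}\label{sec:sym}

The group $B_m$ acts on $\Sym_m(\R)$ by $S\mapsto gS\tp{g}$. We include a
proof of the following known fact.

\begin{lemma}\label{lem:gauss}
Every $B_m$-orbit in $\Sym_m(\R)$ contains a matrix with entries in
$\{0,\pm1\}$. In particular, there are finitely many orbits.
\end{lemma}

\begin{proof}
The action allows us to rescale a row and the corresponding column. For
$i<j$, it also allows us to add $t$ times row $j$ to row $i$ and then $t$
times column $j$ to column $i$. We call this \emph{adding $j$ to $i$}.

We use induction on $m$. If the last row of $S$ is zero, apply the induction
hypothesis to the first $m-1$ indices. Otherwise let $S_{mj}$ be the last
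non-zero entry of that row. By adding $j$ to each $i<j$, we clear the rest of
row $m$. If $j<m$, then $S_{mm}=0$, so adding $m$ to an index $i<m$ now
changes only the entries $S_{ij}=S_{ji}$. The change is $tS_{mj}$ for
$i\neq j$ and $2tS_{mj}$ for $i=j$. Thus we can clear row $j$ except for
$S_{jm}$.

Whether $j=m$ or $j<m$, the only non-zero entries in rows $j$ and $m$ are now
$S_{mj}=S_{jm}$, and rescaling the index $m$ makes them $\pm1$. Operations
among the other indices leave these rows and columns unchanged, so the
induction hypothesis finishes the proof.
\end{proof}

\section{Borel orbits on the Lagrangian flag variety $\Lambda$}
\label{sec:finite}

To $S\in\Sym_{2n}(\R)$ we attach the subspace
\[
R(S)=\Bigl\{(x,\xi)\in V \Bigm|
S\begin{pmatrix}\xi\\ u\end{pmatrix}=\begin{pmatrix}x\\ 0\end{pmatrix}
\text{ for some } u\in\R^n\Bigr\}.
\]

\begin{lemma}\label{lem:onto}
Every $\lambda\in\Lambda$ is of the form $R(S)$.
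\end{lemma}

\begin{proof}
Write $\lambda=\{(Cu,Du)\mid u\in\R^n\}$ with $C,D\in\Mat_n(\R)$. Since
$\lambda=\lambda^{\perp}$, we also have
$\lambda=\{(x,\xi)\mid \tp{C}\xi=\tp{D}x\}$. In particular
$\tp{C}D=\tp{D}C$, so the bordered matrix
\[
S=\begin{pmatrix}0&C\\ \tp{C}&-\tp{D}C\end{pmatrix}
\]
is symmetric. The equations defining $R(S)$ read $x=Cu$ and
$\tp{C}\xi=\tp{D}x$. The second says that $(x,\xi)\in\lambda$, and in that
case the first has a solution $u$.
\end{proof}

\begin{lemma}\label{lem:equiv}
If $g\in B_{2n}$ has upper left block $b\in B_n$, then
$R(gS\tp{g})=b\cdot R(S)$.
\end{lemma}

\begin{proof}
Since $g$ is upper triangular,
\[
\tp{g}\begin{pmatrix}\xi\\ u\end{pmatrix}
=\begin{pmatrix}\tp{b}\,\xi\\ u'\end{pmatrix},
\qquad
g^{-1}\begin{pmatrix}x\\ 0\end{pmatrix}
=\begin{pmatrix}b^{-1}x\\ 0\end{pmatrix},
\]
where, for fixed $\xi$, the map $u\mapsto u'$ is a bijection of $\R^n$. Hence
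$(x,\xi)\in R(gS\tp{g})$ if and only if $(b^{-1}x,\tp{b}\,\xi)\in R(S)$.
\end{proof}

\begin{theorem}\label{thm:finite}
The group $B_n$ has finitely many orbits on $\Lambda$. Equivalently, $L$ has
finitely many orbits on $G/P_S\times L/B_n$.
\end{theorem}

\begin{proof}
Write $\lambda\in\Lambda$ as $R(S)$, by Lemma~\ref{lem:onto}. By
Lemma~\ref{lem:gauss}, $S=gT\tp{g}$, where $g\in B_{2n}$ and $T$ is one of
the finitely many symmetric matrices with entries in $\{0,\pm1\}$. By
Lemma~\ref{lem:equiv}, $\lambda\in B_n\cdot R(T)$.
\end{proof}

Every parabolic subgroup of $L$ contains a conjugate of $B_n$, so we obtain
the following.

\begin{corollary}
For each parabolic subgroup $Q'\subset L$, the number of $L$-orbits on
$G/P_S\times L/Q'$ is finite.
\end{corollary}

\begin{remark}
The field entered only through division by $2$ and the rescaling of a
diagonal entry to $\pm1$. If $\pm1$ is replaced by a set of representatives
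of the square classes, the same proof works over any field of characteristic
other than $2$ with finitely many square classes, such as $\C$ or
$\mathbb{Q}_p$.
\end{remark}

\section{Classification of open $L$-orbits}

For invertible $z\in\Sym_n(\R)$ and $U\in\Xi_d$, let $z^{-1}|_U$ denote the
restriction to $U$ of the quadratic form $v\mapsto\tp{v}z^{-1}v$. Following
\cite{NO}, put
\[
\calO(p,q;s,t)=\{(\lambda_z,U)\mid \sign(z)=(p,q),\
\sign(z^{-1}|_U)=(s,t)\},
\]
where
\begin{equation}\label{eq:pqst}
p+q=n,\quad s+t=d,\quad 0\le s\le p,\quad 0\le t\le q.
\end{equation}
The next proof is close to the original one. As only non-degenerate
restrictions matter, Sylvester's law of inertia can replace Witt's theorem.

\begin{theorem}\label{thm:open}
The open $L$-orbits on $\Lambda\times\Xi_d$ are exactly the sets
$\calO(p,q;s,t)$ with parameters as in \eqref{eq:pqst}.
\end{theorem}

\begin{proof}
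These sets are $L$-stable. They are open, because the signature of a
non-degenerate form is locally constant. If
$(\lambda_z,U)\in\calO(p,q;s,t)$, then $\R^n=U\oplus U^{\perp}$ with respect
to $z^{-1}$. Diagonalizing the form on both summands gives $a\in L$ with
$aU_0=U$ and
\[
\tp{a}z^{-1}a=E:=\diag(1_s,-1_t,1_{p-s},-1_{q-t}).
\]
Thus $z=aE\tp{a}$, and $\calO(p,q;s,t)$ is the orbit of $(\lambda_E,U_0)$.

If $y$ is a matrix whose columns are a basis of $U$, the union of these
orbits is defined in the dense chart by $\det z\ne0$ and
$\det(\tp{y}z^{-1}y)\neq0$. Neither of these rational functions is
identically zero. Hence the union is dense, and it meets every open orbit.
\end{proof}

\section{Relative invariants}

The relative invariants introduced in \cite{NO} are the polynomials
\[
\psi_1(z)=\det z,\qquad
\psi_2(z,y)=(-1)^d\det\begin{pmatrix}z&y\\ \tp{y}&0\end{pmatrix}
\]
on $\Sym_n(\R)\times\Mat_{n,d}(\R)$. For invertible $z$ we have
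$\psi_2=\det z\cdot\det(\tp{y}z^{-1}y)$. For $\alpha,\beta\in\C$, define
\[
K^{\alpha,\beta}(z,y)=|\psi_1(z)|^{\alpha-\beta}\,|\psi_2(z,y)|^{\beta},
\]
with the value $0$ on the null set $\psi_1\psi_2=0$. For $a\in L$ and
$k\in\GL_d(\R)$, the multiplicativity of the determinant gives
\begin{equation}\label{eq:K}
K^{\alpha,\beta}(az\tp{a},ayk)
=|\det a|^{2\alpha}\,|\det k|^{2\beta}\,K^{\alpha,\beta}(z,y).
\end{equation}

Let $S_{n,d}=\{y\in\Mat_{n,d}(\R)\mid \tp{y}y=1_d\}$ be the Stiefel manifold,
and put
\[
\Delta(z)=\det(1+z^2)^{1/2}\ \ge 1 .
\]
Both boundedness theorems rest on the following two lemmas.

\begin{lemma}\label{lem:hadamard}
For $z\in\Sym_n(\R)$ and $y\in S_{n,d}$, we have $|\psi_1(z)|\le\Delta(z)$
and $|\psi_2(z,y)|\le\Delta(z)$.
\end{lemma}

\begin{proof}
Put $h=(1+z^2)^{-1/2}$. For a unit vector $v\in\R^n$,
\[
|zhv|^2+|\tp{y}hv|^2\le |zhv|^2+|hv|^2=1 .
\]
So all columns of the matrices
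\[
zh \qquad\text{and}\qquad
\begin{pmatrix}z&y\\ \tp{y}&0\end{pmatrix}
\begin{pmatrix}h&0\\ 0&1_d\end{pmatrix}
=\begin{pmatrix}zh&y\\ \tp{y}h&0\end{pmatrix}
\]
have length at most $1$. By Hadamard's inequality, both determinants have
absolute value at most $1$. Since $\det h=\Delta(z)^{-1}$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:volume}
The integral $M=\int_{\Sym_n(\R)}\Delta(z)^{-n-1}\,dz$ is finite.
\end{lemma}

\begin{proof}
The Lebesgue measure $dz$ induces on the eigenvalues $t_1,\dots,t_n$ of $z$ a
constant multiple of $\prod_{i<j}|t_i-t_j|\,dt$
\cite[Theorem VI.2.3]{FK}. Since $(t_i-t_j)^2\le(1+t_i^2)(1+t_j^2)$, the
integral is at most a constant times
$\int_{\R^n}\prod_i(1+t_i^2)^{-1}dt=\pi^n$.
\end{proof}

\section{Degenerate principal series representations}

We use the Hilbert space models of \cite[\S6]{NO}, with unnormalized
induction. For $\nu,\mu\in\C$, write $\nu_0=\Re\nu$ and $\mu_0=\Re\mu$.

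\subsection{The series for $G/P_S$}

The representation $\pi^G_\nu$ induced from the character $|\det a|^{\nu}$ of
$P_S$ acts on the space $\HG$ of measurable functions on $\Sym_n(\R)$ with
\[
\|f\|^2_{G,\nu}=\int_{\Sym_n(\R)}|f(z)|^2\,\Delta(z)^{2\nu_0-n-1}\,dz<\infty .
\]
Only the action of $L$ will be needed:
\[
\pi^G_\nu(a)f(z)=|\det a|^{-\nu}f(a^{-1}z\tp{a}^{-1}).
\]
For $p+q=n$, let $\Omega(p,q)$ be the set of symmetric matrices of signature
$(p,q)$. It carries the $L$-invariant measure
$d\omega(z)=|\det z|^{-(n+1)/2}dz$. The functions that vanish outside
$\Omega(p,q)$ form a closed $L$-stable subspace $\HG(p,q)$ of $\HG$.

\subsection{The series for $L/Q$}

Let $\Mat^{\circ}_{n,d}(\R)$ be the set of $n\times d$ matrices of rank $d$,
and let $\sigma$ be the $\OO(n)$-invariant probability measure on $S_{n,d}$.
The space $\HL$ consists of the measurable functions $F$ on
$\Mat^{\circ}_{n,d}(\R)$ such that
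\[
F(yk)=|\det k|^{-\mu}F(y)\quad(k\in\GL_d(\R)),\qquad
\|F\|^2_{L,\mu}=\int_{S_{n,d}}|F|^2\,d\sigma<\infty .
\]
The group $L$ acts by $\pi^L_\mu(a)F(y)=F(a^{-1}y)$. We record the standard
change of variables on the Grassmannian.

\begin{lemma}\label{lem:jacobian}
Let $\varphi$ be a function on $\Mat^{\circ}_{n,d}(\R)$, integrable on
$S_{n,d}$, with $\varphi(yk)=|\det k|^{-n}\varphi(y)$ for $k\in\GL_d(\R)$.
Then, for $a\in L$,
\[
\int_{S_{n,d}}\varphi(y)\,d\sigma(y)
=|\det a|^{d}\int_{S_{n,d}}\varphi(ay)\,d\sigma(y).
\]
\end{lemma}

\begin{proof}
Both sides are integrals over $\Xi_d=S_{n,d}/\OO(d)$, whose tangent space at
$U$ is $\Hom(U,\R^n/U)$. If $a\colon U\to aU$ multiplies Euclidean volume by
$j$, then $a\colon\R^n/U\to\R^n/aU$ multiplies it by $|\det a|/j$. So the map
$U\mapsto aU$ has Jacobian
$(|\det a|/j)^d\,j^{-(n-d)}=|\det a|^d\,j^{-n}$. If $y$ and $y'$ are
orthonormal frames of $U$ and $aU$, then $\varphi(ay)=j^{-n}\varphi(y')$.
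The lemma is therefore the change of variables formula for this map.
\end{proof}

\section{Boundedness of the intertwiners}

\subsection{The operator $\calP$ from $\pi^G_\nu$ to $\pi^L_\mu$}

Fix $p+q=n$, take $\alpha=\nu/2$ and $\beta=-\mu/2$, and set
\[
\calP f(y)=\int_{\Omega(p,q)}f(z)\,K^{\alpha,\beta}(z,y)\,d\omega(z)
\qquad (y\in\Mat^{\circ}_{n,d}(\R)).
\]

\begin{theorem}\label{thm:P}
Suppose that $\nu_0+\mu_0\ge n+1$ and $\mu_0\le0$. Then the integral
converges absolutely for all $f\in\HG(p,q)$ and all $y$. It defines an
operator $\calP\colon\HG(p,q)\to\HL$ of norm at most $\sqrt{M}$, which
intertwines $\pi^G_\nu|_L$ and $\pi^L_\mu$.
\end{theorem}

\begin{proof}
Let $y\in S_{n,d}$. The exponents of $|\psi_1|$ and $|\psi_2|$ below are
non-negative, so Lemma~\ref{lem:hadamard} gives, wherever
$\psi_1\psi_2\ne0$,
\[
|K^{\alpha,\beta}(z,y)|\,|\det z|^{-\frac{n+1}{2}}
=|\psi_1|^{\frac{\nu_0+\mu_0-n-1}{2}}\,|\psi_2|^{-\frac{\mu_0}{2}}
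\le\Delta(z)^{\frac{\nu_0-n-1}{2}}.
\]
The hypotheses imply $\nu_0\ge n+1$. By the Cauchy--Schwarz inequality,
\[
\int_{\Omega(p,q)}|f(z)K^{\alpha,\beta}(z,y)|\,d\omega(z)
\le\|f\|_{G,\nu}\Bigl(\int_{\Sym_n(\R)}\Delta^{-\nu_0}\,dz\Bigr)^{1/2}
\le\sqrt{M}\,\|f\|_{G,\nu}.
\]
By \eqref{eq:K}, the integral then converges for every $y$ of rank $d$, and
$\calP f(yk)=|\det k|^{-\mu}\calP f(y)$. Hence $\calP f\in\HL$, with the
stated bound. Finally, the substitution $z\mapsto az\tp{a}$ and \eqref{eq:K}
give
\[
\calP(\pi^G_\nu(a)f)(y)=|\det a|^{2\alpha-\nu}\,\calP f(a^{-1}y)
=\pi^L_\mu(a)\calP f(y). \qedhere
\]
\end{proof}

\subsection{The operator $\calQ$ from $\pi^L_\mu$ to $\pi^G_\nu$}

Now take $\alpha=-(\nu+d)/2$ and $\beta=(\mu-n)/2$, and set
\[
\calQ F(z)=\int_{S_{n,d}}F(y)\,K^{\alpha,\beta}(z,y)\,d\sigma(y)
\qquad(z\in\Sym_n(\R)).
\]

\begin{theorem}\label{thm:Q}
Suppose that $\nu_0+\mu_0\le n-d$ and $\mu_0\ge n$. Then the integral
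converges absolutely for all $F\in\HL$ and all $z$. It defines an operator
$\calQ\colon\HL\to\HG$ of norm at most $\sqrt{M}$, which intertwines
$\pi^L_\mu$ and $\pi^G_\nu|_L$.
\end{theorem}

\begin{proof}
The hypotheses say that $\Re(\alpha-\beta)\ge0$ and $\Re\beta\ge0$. So
Lemma~\ref{lem:hadamard} gives
$|K^{\alpha,\beta}(z,y)|\le\Delta(z)^{-(\nu_0+d)/2}$ for $y\in S_{n,d}$.
Hence the integral converges, and
$|\calQ F(z)|^2\le\Delta(z)^{-\nu_0-d}\,\|F\|^2_{L,\mu}$. Since
$\nu_0\le-d$,
\[
\|\calQ F\|^2_{G,\nu}
\le\|F\|^2_{L,\mu}\int_{\Sym_n(\R)}\Delta^{\nu_0-d-n-1}\,dz
\le M\,\|F\|^2_{L,\mu}.
\]
As $2\beta-\mu=-n$, Lemma~\ref{lem:jacobian} applies to
$\varphi(y)=F(a^{-1}y)K^{\alpha,\beta}(z,y)$. Together with \eqref{eq:K}, it
gives
\begin{align*}
\calQ(\pi^L_\mu(a)F)(z)
&=|\det a|^{d}\int_{S_{n,d}}F(y)\,K^{\alpha,\beta}(z,ay)\,d\sigma(y)\\
&=|\det a|^{d+2\alpha}\,\calQ F(a^{-1}z\tp{a}^{-1})
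=\pi^G_\nu(a)\calQ F(z). \qedhere
\end{align*}
\end{proof}

\begin{remark}
The statements in \cite{NO} also assume $n\nu_0\pm d\mu_0>n(n+1)/2$ for
$\calP$, and $n\nu_0\pm d\mu_0<n(n+1)/2$ for $\calQ$. These inequalities
follow from the hypotheses above, so the ranges of parameters are the same.
In \cite{NO} they control a radial integral, in which $\det(1+r^2\Theta^2)$
is compared with $r^{2n}$ for $\Theta$ on the unit sphere of $\Sym_n(\R)$.
The lower bound needed there for $\calP$ is not uniform near $\det\Theta=0$.
Lemma~\ref{lem:hadamard} avoids this difficulty, because it holds for all $z$.
\end{remark}

\end{document}
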